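\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Algorithm Transparency and Product Prominence:\\ A Short Proof by Counting Sales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent{\small\textsc{Abstract}.} Boleslavsky, Jungbauer, and Shadmehr characterize how a platform orders two products when the consumer can see its algorithm. As the prior that the more profitable product fits her rises, the platform first uses the top position to convey bad news, then uses it to convey good news, and finally gives it to that product every time. We give a short, self-contained proof. Markov's inequality yields two linear bounds on profit, and their equality cases are the two informative algorithms. No payoff graphs or separate analysis of tie-breaking are needed, and the cutoff prior comes out in closed form. The same count of sales gives brief proofs of their results on opacity, welfare, and recommendations.
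\end{quotation}

\newpage

\textit{When is it possible for one person to persuade another to change her action?}
\begin{flushright}---\citet{KG}, abstract\end{flushright}

\section{Introduction}

The product that a platform shows first is the easiest one to buy. When the order depends on what the platform knows about the consumer, it is also evidence about which product suits her. \citet{BJS}, henceforth BJS, study a platform that exploits both facts. Their main result, Proposition 2, concerns a transparent algorithm. At low priors, the platform shows its more profitable product first only when that product is a poor match. At moderate priors, it shows the other product first only when the other product is the better match. At high priors, the more profitable product always comes first. In each range the equilibrium algorithm is unique.

BJS reach this result geometrically. They rewrite the problem in terms of posterior beliefs and show, through three separate deviations, that an indifferent consumer must act in the platform's favor. They then draw two discontinuous payoff functions, one for each product, and read the optimum from the upper boundary of the set of segments that connect the two graphs.

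In this paper, we obtain the result by counting sales. The profitable product is bought by three groups: consumers who cannot search, consumers who discover that it fits, and consumers who learn nothing from inspecting it. Sales to the second group are at most a constant, which each candidate algorithm attains. The third group buys only if its belief clears a threshold, and there is one threshold for each position of the product. By Markov's inequality, a threshold is cleared with probability at most the prior divided by the threshold. When the prior is below both thresholds, an algorithm can clear only one of them. Profit is therefore bounded by the larger of two linear functions of the prior, and each bound is tight at exactly one algorithm.

Uniqueness takes one more observation. The platform can come arbitrarily close to the bound however the consumer resolves her indifference. Every equilibrium must therefore attain the bound, and the equality case identifies the algorithm.

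Proposition \ref{prop:transparency} states the result in full, and adds a formula for the cutoff between low and moderate priors. Its proof uses only Section \ref{sec:prelim}. The same expression for profit also gives the equilibria under opacity (Proposition \ref{prop:opacity}), where one chain of implications replaces the ten claims in the appendix of BJS. For completeness, we derive their conclusions on welfare and recommendations as well (Propositions \ref{prop:welfare} and \ref{prop:joint}). Our propositions carry the same numbers as theirs.

\textbf{Related Literature.} The model and the characterizations are due to BJS. So are the search thresholds of Lemma \ref{lem:search}, which we derive again, and the profit formula, which we regroup. Their notion of prominence follows \citet{AVZ}, and their geometric method is that of \citet{BS}, who describe the payoffs of a committed sender by the topological join of his payoff graphs. BJS note that some of their findings first appeared in an earlier version of that paper. We know of no other proof of their result.

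Our tools are standard. The bound ``prior divided by threshold'' is the conviction rate in the prosecutor example of \citet{KG}. Treating persuasion as optimization under obedience constraints is surveyed by \citet{BM}, and \citet{DNPW} use duality to bound the sender's payoff in such programs. Perturbing a signal to make the receiver's preference strict is also familiar. BJS do so in their Lemma 2, and \citet{LRS} study in general when the sender's equilibrium payoff is independent of tie-breaking. Our contribution is to show that these elementary steps solve the whole design problem, so that the join is not needed.

\section{Model}

We restate the model of BJS, writing $p$ for their prior $\mu_1$.

\paragraph{Market.} A consumer buys one of two products. Product $B$ is worth $\theta\in(0,1)$ to her. Product $A$ is worth $\omega\in\{0,1\}$, where $\Pr(\omega=1)=p$. Her payoff is the value of her purchase less any search cost. The platform's objective is the probability that she buys $A$.

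\paragraph{Learning.} On encountering $A$, the consumer sees a signal $R$. With probability $r\in(0,1)$, independently of everything else, $R=\omega$. Otherwise $R=\phi$, which is uninformative. A realization $R\in\{0,1\}$ is believed whatever her earlier belief.

\paragraph{Timing and Transparency.} The platform chooses an algorithm $\Pi=(\pi_0,\pi_1)$, which makes $A$ prominent with probability $\pi_\omega$ in state $\omega$, and $B$ otherwise. The consumer sees $\Pi$ under \emph{transparency} but not under \emph{opacity}. She encounters the prominent product and either stops and buys it, or pays her search cost, encounters the other product, and buys whichever she prefers.

\paragraph{Search Cost.} The consumer privately knows her type, which is independent of $\omega$. With probability $h\in(0,1)$ she is a \emph{captive}, with cost $\bar c$. Otherwise she is a \emph{searcher}, with cost $c>0$. Let $f=h/(1-h)$.

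\paragraph{Regularity Conditions.} As in BJS, the parameters satisfy
\begin{itemize}
\item[(i)] $c<\min\{\theta,1-\theta\}$ and $\bar c>\max\{\theta,1-\theta\}$,
\item[(ii)] $f<1-r$,
\item[(iii)] $r\theta(1-\theta)<c$.
\end{itemize}

\paragraph{Equilibrium.} The consumer applies Bayes' rule where possible, to the observed algorithm under transparency and to the equilibrium algorithm under opacity. She acts optimally given her belief, and the algorithm is optimal given her strategy. Tie-breaking and off-path beliefs are unrestricted. When $p\in\{0,1\}$, we identify algorithms that differ only in the state of probability zero.

\section{Preliminaries}\label{sec:prelim}

\subsection{Search}

Consider a consumer with cost $C$ who holds belief $\mu=\Pr(\omega=1)$ after encountering the prominent product. Her gain from continuing is
\[
(\theta-\mu)^+-C\ \text{ if $A$ is prominent},\qquad
r\mu(1-\theta)+(1-r)(\mu-\theta)^+-C\ \text{ if $B$ is},
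\]
where $x^+=\max\{x,0\}$. For a captive, both gains are negative by condition (i). For a searcher, the first is positive below $\theta_A=\theta-c$ and negative above it. The second is strictly increasing in $\mu$, negative at $\theta$ by (iii), and positive at $1$ by (i). Its zero is
\[
\theta_B=\frac{\theta(1-r)+c}{1-r\theta},\qquad\text{and}\qquad 0<\theta_A<\theta<\theta_B<1.
\]
A searcher who leaves $A$ thus has $\mu<\theta$ and buys $B$. One who leaves $B$ has $\mu>\theta$ and buys $A$ unless $R=0$. This proves the following lemma, in which $\mu_i$ is the consumer's belief on seeing that $i$ is prominent, before she sees $R$.

\begin{lemma}[\textbf{Purchases}]\label{lem:search}
A captive buys the prominent product. If $A$ is prominent, a searcher buys it when $R=1$, does not when $R=0$, and buys it with some probability $a$ when $R=\phi$. If $B$ is prominent, she continues with some probability $b$, and then buys $A$ unless $R=0$. Her behavior is optimal exactly when $a=0$ for $\mu_A<\theta_A$, $a=1$ for $\mu_A>\theta_A$, $b=0$ for $\mu_B<\theta_B$, and $b=1$ for $\mu_B>\theta_B$.
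\end{lemma}

\subsection{Counting sales}

Let $\tau_A=p\pi_1+(1-p)\pi_0$ and $\tau_B=1-\tau_A$ be the probabilities that $A$ and $B$ are prominent. When the consumer's beliefs are based on $\Pi$, Bayes' rule reads
\begin{equation}\label{eq:bayes}
\tau_A\mu_A=p\pi_1,\qquad \tau_B\mu_B=p(1-\pi_1),\qquad\text{so}\qquad \tau_A\mu_A+\tau_B\mu_B=p.
\end{equation}
These identities hold even if some $\tau_i$ is zero.

Think of $R$ as drawn at the outset, whether or not it is later seen. By Lemma \ref{lem:search}, the probability of selling $A$, divided by $1-h$, is
\begin{equation}\label{eq:profit}
V=\underbrace{f\tau_A}_{\text{captives}}
+\underbrace{(1-r)(a\tau_A+b\tau_B)}_{\text{searchers with }R=\phi}
+\underbrace{rp\,[\pi_1+b(1-\pi_1)]}_{\text{searchers with }R=1}.
\end{equation}
We call $V$ the platform's profit. Its last term is at most $rp$, with equality if $\pi_1=1$ or $b=1$.

\section{Equilibrium Algorithms}

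Call an algorithm \emph{$i$-always} if $\tau_i=1$, and \emph{split} if $\tau_A,\tau_B>0$.

\subsection{Opacity}\label{sec:opacity}

Under opacity, $a$ and $b$ do not respond to $\Pi$, so \eqref{eq:profit} is affine in $\Pi$. The coefficients of $\pi_0$ and $\pi_1$ are $(1-p)\Delta_0$ and $p\Delta_1$, where
\begin{equation}\label{eq:delta}
\Delta_0=f+(1-r)(a-b),\qquad \Delta_1=\Delta_0+r(1-b)\ \ge\ \Delta_0.
\end{equation}
The Appendix derives the next result from these two expressions.

\begin{proposition}[\textbf{Opaque Algorithms}]\label{prop:opacity}
Let $p\in(0,1)$ and let the algorithm be opaque.
\begin{itemize}
\item[(i)] There is an $A$-always equilibrium.
\item[(ii)] There is a $B$-always equilibrium if and only if $p\ge\theta_B$. At $p=\theta_B$, the values of $b$ that support one are those with $b\ge f+r$.
\item[(iii)] There is a split equilibrium if and only if $p>\theta_A$. Each has $\mu_A=\theta_A<p<\mu_B$, so prominence is bad news.
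\item[(iv)] Every $B$-always or split equilibrium yields strictly less profit than the $A$-always equilibria at the same prior.
\end{itemize}
\end{proposition}

\subsection{Transparency}\label{sec:transparency}

Under transparency, \eqref{eq:bayes} holds for every algorithm that the platform might choose. Two algorithms will matter besides $A$-always.

\begin{definition}[\textbf{Sorting}]
Let $0<p<\theta_A$. \textbf{Positive sorting} has $\pi_1=1$ and $\tau_A=p/\theta_A$, so that $(\mu_A,\mu_B)=(\theta_A,0)$. \textbf{Negative sorting} has $\pi_1=0$ and $\tau_B=p/\theta_B$, so that $(\mu_A,\mu_B)=(0,\theta_B)$.
\end{definition}

Both are feasible, with $\pi_0\in(0,1)$, because $p<p/\theta_i<1$.

\paragraph{Candidate Profits.} Suppose for the moment that the searcher breaks ties toward $A$. Then $(a,b)=(1,0)$ under positive sorting and $(a,b)=(0,1)$ under negative sorting. By \eqref{eq:profit}, they earn
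\[
V^+=rp+(1-r+f)\frac{p}{\theta_A}\qquad\text{and}\qquad V^-=rp+f+(1-r-f)\frac{p}{\theta_B}.
\]
For $p\ge\theta_A$, the $A$-always algorithm earns $rp+f+1-r$. Let $V^*$ denote this last number if $p\ge\theta_A$, and $\max\{V^+,V^-\}$ if $p<\theta_A$.

The difference $V^+-V^-$ equals $f\,(p/\widehat\mu-1)$, where
\begin{equation}\label{eq:cutoff}
\frac{1}{\widehat\mu}=\frac1f\left(\frac{1-r+f}{\theta_A}-\frac{1-r-f}{\theta_B}\right)>\frac{2}{\theta_A}.
\end{equation}
The inequality follows from $\theta_B>\theta_A$ and condition (ii). Hence $0<\widehat\mu<\theta_A/2$, and $V^+-V^-$ has the sign of $p-\widehat\mu$.

\begin{proposition}[\textbf{Transparent Algorithms}]\label{prop:transparency}
Let the algorithm be transparent. An equilibrium exists, and every equilibrium yields profit $V^*$. The equilibrium algorithm is unique and is
\begin{itemize}
\item[(i)] negative sorting, if $0<p<\widehat\mu$;
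\item[(ii)] positive sorting, if $\widehat\mu<p<\theta_A$;
\item[(iii)] $A$-always, if $p\ge\theta_A$ or $p=0$.
\end{itemize}
At $p=\widehat\mu$, the equilibrium algorithms are exactly the two sortings. No other cutoff has properties (i) and (ii).
\end{proposition}

\begin{proof}
If $p=0$, then $a\tau_A=b\tau_B=0$ and $V=f\tau_A$, so only $A$-always is optimal. Let $p>0$, and call an algorithm a \emph{candidate} if the proposition names it at $p$.

\emph{Step 1: for any algorithm and any best reply, $V\le V^*$, with equality only at a candidate.} If $p\ge\theta_A$, then \eqref{eq:profit} gives $V\le rp+f\tau_A+1-r\le V^*$, and equality requires $\tau_A=1$.

Let $p<\theta_A$. Then $a$ and $b$ cannot both be positive, since otherwise both posteriors, and hence their mean $p$, would be at least $\theta_A$.

If $a>0$, then $b=0$ and $\theta_A\tau_A\le\mu_A\tau_A=p\pi_1\le p$. Therefore
\[
V\le rp+(1-r+f)\,\tau_A\le V^+.
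\]
Equality requires $\tau_A=p/\theta_A$, and hence $\pi_1=1$. This is positive sorting.

If $a=0$, use $\theta_B\,b\tau_B\le\mu_B\tau_B=p(1-\pi_1)\le p$, which holds because $b=0$ unless $\mu_B\ge\theta_B$. Since $\tau_A\le1-b\tau_B$ and $f<1-r$,
\[
V\le rp+f+(1-r-f)\,b\tau_B\le V^-.
\]
Equality requires $\tau_A=1-b\tau_B$ and $b\tau_B=p/\theta_B$, and hence $\tau_B=p/\theta_B$ and $\pi_1=0$. This is negative sorting.

\emph{Step 2: every equilibrium attains $V^*$.} If the searcher always breaks ties toward $A$, each candidate earns $V^*$, so by Step 1 it is an equilibrium algorithm. Now fix any equilibrium and perturb a candidate by a small $\varepsilon>0$. For positive sorting or $A$-always, lower $\pi_0$ by $\varepsilon$. Then $\mu_A>\theta_A$, so $a=1$. For negative sorting, raise $\pi_0$ by $\varepsilon$. Then $\mu_B>\theta_B$, so $b=1$. In either case, the profit \eqref{eq:profit} from this deviation tends to $V^*$ as $\varepsilon\to0$, however ties are broken. The equilibrium profit is thus at least $V^*$, and by Step 1 the equilibrium algorithm is a candidate.

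Finally, the two sortings differ at every $p\in(0,\theta_A)$, so the cutoff is unique.
\end{proof}

The two bounds show the tradeoff. Positive sorting sells to captives and to uninformed searchers on the same event, so each unit of that event's probability is worth $1-r+f$. But the event becomes rare as $p$ falls. Negative sorting starts from the captives' purchases, worth $f$, and gives some up to reach uninformed searchers, at a net gain of $1-r-f$ per unit. It wins when the prior is low.

\paragraph{Search Friction.} A rise in $c$ lowers $\theta_A$ and raises $\theta_B$. The formulas for $V^+$ and $V^-$, together with \eqref{eq:cutoff}, give the following.

\begin{corollary}[\textbf{Comparative Statics}]
A rise in $c$ raises $V^+$, lowers $V^-$, and lowers $\widehat\mu$. A rise in $f$ raises $\widehat\mu$.
\end{corollary}

\paragraph{Welfare.} For $0<p<\theta_A$, Proposition \ref{prop:opacity} leaves only the $A$-always outcome under opacity. The Appendix compares it with the two sortings.

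\begin{proposition}[\textbf{Gains from Transparency}]\label{prop:welfare}
Relative to opacity, transparency strictly benefits the platform at every $p\in(0,\theta_A)$.
\begin{itemize}
\item If $\widehat\mu<p<\theta_A$, it strictly benefits the captive and the searcher.
\item If $0<p<\widehat\mu$, it strictly harms the captive. The searcher's gain has the sign of $c-r\theta_B(1-\theta_A)$, and both signs occur under the regularity conditions.
\end{itemize}
\end{proposition}

\section{Transparent Recommendations}\label{sec:joint}

BJS also let the platform send one of two costless recommendations, with probabilities that depend on the state. Prominence may then depend on both the state and the recommendation, and the consumer sees the entire design. The platform can now use Markov's bound for the lower threshold $\theta_A$ without giving up any captives. The proof of the next result is in the Appendix.

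\begin{proposition}[\textbf{Joint Design}]\label{prop:joint}
Let $0<p<\theta_A$. An equilibrium exists. In every equilibrium, $A$ is always prominent and the two recommendations induce posteriors $\theta_A$ and $0$. The platform earns strictly more than $V^*$, and each type of consumer receives her payoff under opacity.
\end{proposition}

Adding transparent recommendations therefore undoes each consumer gain or loss in Proposition \ref{prop:welfare}, while raising profit. This is Proposition 5 of BJS.

\section{Discussion}

\paragraph{Many Captives.} The proof shows why negative sorting needs condition (ii). If instead $f>1-r$, the case $a=0$ of Step 1 gives $V\le rp+f$, with equality only at $\tau_A=1$. The $A$-always algorithm then takes the place of negative sorting, and the cutoff becomes $f\theta_A/(1-r+f)$.

\paragraph{Scope.} The join describes every attainable payoff in a general signaling game with commitment. Our argument finds only the optimum, and it relies on the threshold form of the consumer's behavior. We have not revisited the extensions of BJS to endogenous commissions and to a third product.

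\section*{Appendix}

\subsection*{Proofs for Section \ref{sec:opacity} (Opacity)}

\begin{proof}[Proof of Proposition \ref{prop:opacity}]
The gains $\Delta_\omega$ in \eqref{eq:delta} are those used by BJS. In state $\omega$, making $A$ prominent is optimal if and only if $\Delta_\omega\ge0$, and making $B$ prominent is optimal if and only if $\Delta_\omega\le0$.

\emph{Necessity.} Take an equilibrium with $\tau_B>0$. Some $\Delta_\omega$ is nonpositive, so $\Delta_0\le0$. This forces $a<b$, and hence $\mu_A\le\theta_A$ and $\mu_B\ge\theta_B$. Since $\mu_B>0$, product $B$ is sometimes prominent in state $1$, so $\Delta_1\le0$.

If $\tau_A=0$, then $p=\mu_B\ge\theta_B$, and $\Delta_1\le0$ gives $b\ge f+r$.

If $\tau_A>0$, then $\mu_A<p<\mu_B$ by \eqref{eq:bayes}. Since $\mu_A<1$, product $A$ is sometimes prominent in state $0$, so $0\le\Delta_0\le\Delta_1\le0$. Thus $b=1$ and $a=1-f/(1-r)\in(0,1)$. The searcher mixes, so $\mu_A=\theta_A$.

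\emph{Profit.} In both cases $p>\theta_A$ and $B$-always is a best reply for the platform. Its profit is therefore $b(1-r+rp)$. This is less than $f+1-r+rp$, the profit of an $A$-always equilibrium when $p>\theta_A$.

\emph{Existence.} For $A$-always, set the off-path belief $\mu_B=0$. Then $b=0$ and $\Delta_1\ge\Delta_0>0$.

For $B$-always, set the off-path belief $\mu_A=0$. Then $a=0$ and $\Delta_0\le\Delta_1=f+r-b$, so any $b\ge f+r$ that is a best reply at $\mu_B=p$ works. If $p\ge\theta_B$, then $b=1$ qualifies, by condition (ii).

For a split equilibrium with $p>\theta_A$, take $b=1$ and $a=1-f/(1-r)$. Then $\Delta_0=\Delta_1=0$, so every algorithm is optimal. The searcher's behavior is optimal if $\mu_A=\theta_A$ and $\mu_B=1$. These are the posteriors under $\pi_0=1$ and $\pi_1=\theta_A(1-p)/[p(1-\theta_A)]\in(0,1)$.
\end{proof}

\subsection*{Proofs for Section \ref{sec:transparency} (Transparency)}

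\begin{proof}[Proof of Proposition \ref{prop:welfare}]
Under opacity the platform earns $rp+f<V^-\le V^*$.

For the consumer we use linearity, as BJS do. If $A$ is prominent at a belief $\mu\le\theta_A$, it is optimal for the searcher to buy it only when $R=1$. She receives $u(\mu)=\theta_A+r\mu(1-\theta_A)$, and the captive receives $\mu$. If $B$ is prominent at a belief $\mu\le\theta_B$, stopping is optimal and both receive $\theta$. Both sortings have $\mu_A\le\theta_A$, $\mu_B\le\theta_B$, and $\tau_B>0$. Since $u$ is affine and the posteriors average to $p$, the gains over opacity are
\[
\tau_B(\theta-\mu_B)\ \text{ for the captive},\qquad
\tau_B\,[\,c-r\mu_B(1-\theta_A)\,]\ \text{ for the searcher}.
\]
Substituting $\mu_B=0$ for positive sorting and $\mu_B=\theta_B>\theta$ for negative sorting gives the stated signs.

To see that the searcher can gain or lose, let $\theta=1/2$, $c=f=1/4$, and $\bar c=1$. The regularity conditions hold for $r=1/3$ and for $r=2/3$. The expression $c-r\theta_B(1-\theta_A)$ equals $(1-\theta_B)/4>0$ in the first case and $(1-2\theta_B)/4<0$ in the second.
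\end{proof}

\subsection*{Proofs for Section \ref{sec:joint} (Transparent Recommendations)}

\begin{proof}[Proof of Proposition \ref{prop:joint}]
Let $s$ range over the pairs of a recommendation and a prominent product that have probability $\tau_s>0$. Let $\mu_s$ be the posterior, and let $q_s$ be the probability that a searcher with $R=\phi$ buys $A$. By Lemma \ref{lem:search}, $q_s=0$ unless $\mu_s\ge\theta_A$, so $\theta_Aq_s\le\mu_s$. Counting sales as in \eqref{eq:profit},
\[
V\le rp+f\tau_A+(1-r)\sum_s\tau_sq_s\le V^J\equiv rp+f+(1-r)\frac{p}{\theta_A}.
\]
Equality requires $\tau_A=1$ and $\theta_Aq_s=\mu_s$ for every $s$, so that $\mu_s\in\{0,\theta_A\}$. Both values occur because $0<p<\theta_A$.

This design sends the favorable recommendation with the probabilities $(\pi_0,\pi_1)$ of positive sorting. It earns $V^J$ if ties are broken toward $A$, so an equilibrium exists. Sending that recommendation slightly less often in state $0$ earns nearly $V^J$ however ties are broken. Every equilibrium therefore attains $V^J$ and uses this design.

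We have $V^J>V^+$ because $p<\theta_A$, and $V^J>V^-$ because $\theta_A<\theta_B$. Finally, $A$ is prominent and both posteriors are at most $\theta_A$. The consumer's payoffs $\mu_s$ and $u(\mu_s)$ thus average to $p$ and $u(p)$, as under opacity.
\end{proof}

\end{document}
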